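# A dense set of dynamical phase transitions in an asymmetric death-branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-activity fluctuations of a one-dimensional asymmetric death-branching process. Torkaman and Jafarpour have shown that a finite system passes through a hierarchy of dynamical phases with an increasing number of shock fronts. We determine this hierarchy in the thermodynamic limit, prove a large deviation principle for the activity, and find that both depend on how the system is prepared. For a fluctuating initial configuration the shock fronts form crystals of periods 4, 5, 6, …. For a fixed typical initial configuration the first-order transitions are instead *dense* in an interval of the biasing field. Their positions are the same for all ergodic initial distributions with full support. The interval is exactly $[s_c+\ln\mu_*,\,s_c]$, where $s_c$ marks the onset of extensive activity and $\mu_*=1-4\cos\frac{\pi}{4}+7\cos\frac{\pi}{5}-3\cos\frac{\pi}{6}-\cos\frac{\pi}{7}$.

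## 1. Introduction

Rare trajectories of a Markov process can be studied by coupling a field to a time-integrated observable such as the activity, the number of configuration changes. The scaled cumulant generating function then acts as a free energy, and its singularities are dynamical phase transitions [1, 2]. The biased trajectories are typical for an effective process, whose interactions may differ greatly from the original ones [3]. In the East model, for instance, a bias towards high activity produces a hierarchy of spatial structures [4].

Transient states provide a simple source of such transitions. The modified Hamiltonian is reducible, so that its leading eigenvalues can cross. Examples with sequences of transitions are given in [5], and large deviations of reducible chains are treated in [6]. The initial state then matters. As for diffusive systems [7], one should distinguish an *annealed* ensemble, in which the initial configuration takes part in the fluctuation, from a *quenched* one, in which it is fixed.

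For the asymmetric death-branching process, Masharian, Torkaman and Jafarpour [8] diagonalized the modified Hamiltonian of a particle current in a basis of shock fronts. They found a sequence of level crossings which ends when the number $X$ of moving fronts maximizes $X\cos(\pi X/L)$. Torkaman and Jafarpour obtained the low-activity phase diagram in [9]. In [10] they gave the full spectrum for the activity and explained the high-activity hierarchy in terms of repelling shock fronts. That description is schematic: it does not locate the transitions, and it concerns only the largest eigenvalue of a finite system.

In this paper we take the size and the observation time to infinity, in any manner. The largest eigenvalue turns out to describe the annealed ensemble, and we locate all the transitions of its extensive part. Our main result concerns the quenched ensemble, which this eigenvalue does not describe. There the density of shock fronts is a pure jump function of the field. We prove that the jumps are dense in an explicit interval and isolated outside it.

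Staircases are familiar in equilibrium, for long-range lattice gases [11] and disordered Ising chains [12]. Here the rates are local and homogeneous, and the only disorder is in the initial configuration. We use the shock basis and block spectra of [8, 10], and a crossing argument from the theory of the Frenkel–Kontorova model [13].

## 2. The model and its biased ensembles

Each site of a lattice of length $L$ holds a particle $A$ or a vacancy $\emptyset$. In the bulk,

$$A\emptyset\to\emptyset\emptyset\ \text{ at rate }\omega_1,\qquad A\emptyset\to AA\ \text{ at rate }\omega_2 .$$

Particles enter site 1 at rate $\alpha$ and leave site $L$ at rate $\beta$. All four rates are positive. If $K$ is the activity up to time $t$ and $C$ is the initial configuration, then

$$\langle e^{-sK}\rangle_C=\langle 1|e^{t\hat{\mathcal H}(s)}|C\rangle .$$

Here $\langle1|$ is the summation vector, and $\hat{\mathcal H}(s)$ is the generator with its off-diagonal elements multiplied by $e^{-s}$.

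We add a permanent particle at site 0 and a permanent vacancy at site $L+1$. Following [8, 10], the bond $i=(i,i+1)$ carries a *walker* if it reads $A\emptyset$ and an *obstacle* if it reads $\emptyset A$. These two kinds of shock front alternate. Walkers hop, while obstacles neither move nor are created. A walker which steps onto an obstacle annihilates with it.

Let $X(C)$ be the set of obstacles. It can be any subset of $\{1,\dots,L-1\}$ with gaps at least 2, and all point sets below have such gaps. The interval between two consecutive points of a set is called a *cell*.

We consider two preparations.

* **Annealed.** We average $\langle e^{-sK}\rangle_C$ over a distribution which gives every $C$ probability at least $e^{-O(L)}$.
* **Quenched.** $C$ is the restriction to $\{1,\dots,L\}$ of one sample of a stationary ergodic measure on $\{A,\emptyset\}^{\mathbb Z}$ which gives positive probability to every finite pattern.

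Independent occupation with any density in $(0,1)$ is an example of both. The dynamical free energies $\psi_{\rm a}(s)$ and $\psi_{\rm q}(s)$ are the respective limits of $(Lt)^{-1}\ln\langle e^{-sK}\rangle$ as $L,t\to\infty$. We write

$$w=\omega_1+\omega_2,\quad v=2\sqrt{\omega_1\omega_2},\quad s_c=\ln\frac vw,\quad \mu=e^{s-s_c},\quad c_m=\cos\frac\pi m .$$

For real $m\ge2$ the derivative $(\pi/m^2)\sin(\pi/m)$ is positive and strictly decreasing. Thus $c_m$ is increasing and strictly concave, and

$$\Delta_m=c_m-c_{m-1}>0,\qquad \delta_m=2c_m-c_{m-1}-c_{m+1}>0\qquad(m\ge3).$$

We also need

$$J(a,b)=c_a+c_b-c_{a+b},\qquad U(a,x,b)=c_{a+x}+c_{x+b}-c_{a+x+b}.$$

By concavity, both increase with $a$ and with $b$.

## 3. Reduction of $\hat{\mathcal H}(s)$ to an optimization problem

The spectrum alone does not control the joint limit, because $\hat{\mathcal H}(s)$ is not symmetric and its dimension grows with $L$. We therefore derive a uniform estimate.

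To probe the structure of the trajectories, let $f$ be a bounded function of the cell length. Let $F$ be the time integral of $\sum f(m)$ over the cells of the current obstacle set. Put

$$\lambda(m)=ve^{-s}c_m-w-f(m),\qquad \lambda(S)=\sum_{\text{cells of }S}\lambda(m).$$

We will show that, uniformly in $C$, $L\ge2$ and $t\ge2$,

$$\ln\langle e^{-sK-F}\rangle_C=t\max_{S\subset X(C)}\lambda(S)+O(L\ln t+t).\tag{1}$$

The term $F$ only adds $-\sum f(m)$ to the diagonal of $\hat{\mathcal H}(s)$. Site $i$ is filled at a rate $r_i^+\in\{\alpha,\omega_2\}$ when its left neighbour is occupied. It is emptied at a rate $r_i^-\in\{\beta,\omega_1\}$ when its right neighbour is empty. Conjugate by the diagonal matrix with elements $\prod_{i\text{ occupied}}(r_i^+/r_i^-)^{1/2}=e^{O(L)}$. Every allowed flip at $i$ then has amplitude $e^{-s}(r_i^+r_i^-)^{1/2}$.

The resulting matrix is $\hat A+\hat B$, where $\hat A$ preserves the obstacle set and $\hat B$ removes one obstacle. The row and column sums of $\hat B$ are $O(L)$, so $\|\hat B\|=O(L)$. The flips in $\hat A$ occur between a particle on the left and a vacancy on the right. They can be reversed, so $\hat A$ is symmetric.

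The block of $\hat A$ with obstacle set $S$ is a sum of operators acting on separate walkers. In a cell of length $m$ this operator is tridiagonal of size $m-1$, with diagonal $-w-f(m)$ and off-diagonal $ve^{-s}/2$. Its largest eigenvalue is $\lambda(m)$, with normalized eigenvector $\sqrt{2/m}\,\sin(\pi j/m)$. At most two walkers lie outside the cells, and their operators have norm $O(1)$. The largest eigenvalue of the block is therefore $\lambda(S)+O(1)$.

For the upper bound, restrict to configurations whose obstacles lie in $X(C)$. A further conjugation by $t^{|X|}$ replaces $\hat B$ by $\hat B/t$ and costs at most a factor $t^L$. Since $\hat A$ is symmetric,

$$\|e^{t\hat A+\hat B}\|\le\exp\big(t\lambda_{\max}(\hat A)+\|\hat B\|\big).$$

As $\langle1|$ has norm $2^{L/2}$, the upper bound in (1) follows.

For the lower bound, fix $S\subset X(C)$. Add to $S$ every obstacle preceded by a run of more than $t$ vacancies, and call the result $S'$. At most $L/t$ points are added, so $\lambda(S')=\lambda(S)+O(L/t)$. Let $E_S$ be the following event:

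* during $[0,1]$, the run of vacancies preceding each obstacle of $X(C)\setminus S'$ is filled from left to right, and nothing else happens;
* during $[1,t]$, no obstacle disappears.

Let the filled runs have lengths $\ell_i\le t$. Summing over the interleavings of their flips, the first step has probability at least $e^{-O(L)}/\prod\ell_i!\ge e^{-O(L)}t^{-L}$. Its bias factor is $e^{O(L)}$, and it leads to a configuration $C'$ with obstacle set $S'$.

The second step has weight $e^{O(L)}\langle1|e^{(t-1)\hat A}|C'\rangle$. All matrix elements are non-negative, so we keep only the diagonal one, which factorizes over walkers. A cell contributes at least

$$\frac2m\sin^2\!\Big(\frac\pi m\Big)\,e^{(t-1)\lambda(m)}\ge e^{-3m}e^{(t-1)\lambda(m)},$$

and a boundary walker contributes at least $e^{-O(t)}$. Together with the norm bound for the block $S'$, this gives

$$\ln\langle e^{-sK-F}\,\mathbf 1_{E_S}\rangle_C=t\lambda(S)+O(L\ln t+t),\tag{2}$$

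which completes the proof of (1).

The errors are $o(Lt)$ however $L$ and $t$ diverge. For $f=0$ we have $\lambda(S)=ve^{-s}W_\mu(S)$, where

$$W_\mu(S)=\sum_{\text{cells of }S}(c_m-\mu).$$

In both ensembles, therefore,

$$\psi(s)=ve^{-s}\varphi(\mu),\qquad \varphi(\mu)=\lim_{L\to\infty}\frac1L\max_S W_\mu(S),\tag{3}$$

provided the last limit exists. The maximum runs over all obstacle sets in the annealed case, and over subsets of $X(C)$ in the quenched case. For $\mu\ge1$ it is zero, so $\psi(s)=0$ for $s\ge s_c$. From now on $0<\mu<1$.

Taking $f$ equal to a small constant merely shifts $w$ in (3). By the exponential Chebyshev inequality, the time-averaged number of obstacles per site in the biased ensemble then converges in probability to $\rho(\mu)=-\varphi'(\mu)$, wherever this derivative exists. Similarly, $K/(Lt)$ converges to

$$-\psi'(s)=\psi(s)+w\rho(\mu).\tag{4}$$

The first-order transitions are thus the jumps of $\rho$.

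## 4. Dynamics of the system at an extensive value of the activity

### 4.1. Annealed initial condition

We begin with the simpler ensemble. Bounding each cell by the best value per unit length, and testing with periodic sets, gives

$$\varphi_{\rm a}(\mu)=\max_{m\ge2}\frac{c_m-\mu}{m}.\tag{5}$$

Since $\hat{\mathcal H}(s)$ is block triangular, $\psi_{\rm a}$ is also the limit of its largest eigenvalue divided by $L$.

Period $m$ is better than period $m+1$ exactly when $\mu<\mu_m$, where

$$\mu_m=(m+1)c_m-mc_{m+1}.$$

We have $\mu_m-\mu_{m-1}=m\delta_m>0$, $\mu_3<0<\mu_4$ and $\mu_m\to1$. The first-order transitions are therefore exactly the points $s_c+\ln\mu_m$ with $m\ge4$.

For $\mu_{m-1}<\mu<\mu_m$ we have $\rho=1/m$. The maximum in (5) is then strict, so the free energy is unchanged by a small $f$ which vanishes at $m$. Hence the time-averaged number of cells of any other length is $o(L)$. This phase is a crystal of period $m$.

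### 4.2. Quenched initial condition

A fixed configuration does not contain these crystals, and the system must choose which of its obstacles to keep.

For a finite set $Y$, a *chain* is a subset containing both end points of $Y$. Let $V_\mu(Y)$ be the maximum of $W_\mu$ over chains. It is convex and piecewise linear in $\mu$. It has a kink exactly where two optimal chains have different numbers of points. Define

$$T=\{\mu\in(0,1):\ V_\mu(Y)\text{ has a kink at }\mu\text{ for some finite }Y\}.$$

This countable set depends on neither the rates nor the initial distribution.

**Theorem 1.** *Almost surely the limit $\varphi_{\rm q}$ exists for all $\mu$ and is non-random. On $(0,1)$ it satisfies $0<\varphi_{\rm q}<\varphi_{\rm a}$. The density $\rho_{\rm q}$ is a pure jump function, whose set of jumps is exactly $T$.*

*Proof.* Fix a large integer $G$ and let $\mu<2c_G-1$. Call an obstacle a *pin* if both adjacent gaps are at least $G$. Splitting a cell into parts $a$ and $b$ changes $W_\mu$ by $J(a,b)-\mu$, which is positive if $a,b\ge G$. An optimal chain therefore contains every pin between its ends.

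The pins have positive density and cut the obstacle set into finite blocks. Let $p(B)$ be the frequency per site of a block $B$, and $\ell(B)$ its length, so that $\sum_Bp(B)\ell(B)=1$. The portions before the first pin and after the last pin of the system have length $o(L)$. Since $|V_\mu(B)|\le\ell(B)$, the ergodic theorem gives

$$\varphi_{\rm q}(\mu)=\sum_Bp(B)V_\mu(B),\qquad \mu<2c_G-1.\tag{6}$$

The finite-size expressions in (3) are uniformly Lipschitz in $\mu$, so convergence holds for all $\mu$ at once.

Every block has length at least $G$, so $0<V_\mu(B)\le\ell(B)\varphi_{\rm a}(\mu)$. The second inequality is strict for a block consisting of one very long gap. This proves $0<\varphi_{\rm q}<\varphi_{\rm a}$.

The slopes of $V_\mu(B)$ are bounded by $\ell(B)$, so one-sided derivatives of (6) can be taken term by term. Thus $\rho_{\rm q}$ is a convergent sum of non-increasing step functions, all of whose jumps lie in $T$.

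Conversely, suppose $V_\mu(Y)$ has a kink at $\mu$. Some optimal chain has at least two cells. Each of them has $c_m-\mu>0$, since otherwise merging it with a neighbour would increase $W_\mu$. Hence $V_\mu(Y)>0$.

Form $Y_H$ by adding a point at distance $H$ beyond each end of $Y$. As $H\to\infty$, a chain $S$ of $Y_H$ has limiting value $2(1-\mu)+W_\mu(S\cap Y)$ if it meets $Y$, and $1-\mu$ otherwise. A single point of $Y$ has $W_\mu=0$. If $S\cap Y$ has at least two points but misses an end of $Y$, moving its outermost point to that end increases $W_\mu$.

For large $H$, the optimal chains of $Y_H$ are therefore exactly the extensions of those of $Y$, and $V_\mu(Y_H)$ has a kink at $\mu$. One more gap $H$ on each side makes the ends of $Y_H$ pins. This pattern has positive probability, so some block in (6) has a kink at $\mu$. Kinks of convex functions cannot cancel. ∎

### 4.3. Critical behaviour and rate function

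As $\mu\to1$, the maximum in (5) occurs at $m\sim\pi\sqrt{3/(2-2\mu)}$. This gives

$$\psi(s)\sim\frac w\pi\Big[\frac23(s_c-s)\Big]^{3/2},\qquad s\uparrow s_c,\tag{7}$$

with the exponent of a commensurate–incommensurate transition [14].

The same law, including its amplitude, holds for $\psi_{\rm q}$. To see this, keep the first obstacle, if there is one, in each window $[jm,jm+R)$. If $q_R$ is the probability that a window contains an obstacle, taking expectations gives $\varphi_{\rm q}\ge q_R(c_{m-R}-\mu)/m$. With $m$ as above, $\liminf_{\mu\to1}\varphi_{\rm q}/\varphi_{\rm a}\ge q_R$, and $q_R\to1$ as $R\to\infty$.

**Theorem 2.** *In both ensembles, almost surely in the quenched one, $K/(Lt)$ satisfies a large deviation principle with speed $Lt$ and rate function $I(k)=\sup_s[-sk-\psi(s)]$.*

*Proof.* The upper bound follows from the exponential Chebyshev inequality. The Gärtner–Ellis theorem does not give the lower bound inside the jumps of (4), so we use spatial coexistence.

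Let $k>0$. By (7), $\psi'(s_c)=0$, while the slope of $\psi$ diverges as $s\to-\infty$. Hence $-k$ is a subgradient of $\psi$ at some $s_0<s_c$. By (4), $k=\psi(s_0)+w\rho_0$, where $\rho_0$ lies between the one-sided limits of $\rho$ at $\mu_0=e^{s_0-s_c}$.

There are allowed sets $S_L$ with $W_{\mu_0}(S_L)/L\to\varphi(\mu_0)$ and $|S_L|/L\to\rho_0$. In the annealed case we juxtapose the optimal crystals, at a cost $e^{-O(L)}$ in initial probability. In the quenched case we use optimal chains with the most points in the blocks on a suitable left portion of the lattice, and with the fewest points elsewhere. By (2),

$$\frac1{Lt}\ln\langle e^{-sK}\mathbf 1_{E_{S_L}}\rangle\to ke^{s_0-s}-w\rho_0 .$$

This limit is smooth, with value $\psi(s_0)$ and slope $-k$ at $s_0$. Under the measure proportional to $e^{-s_0K}\mathbf 1_{E_{S_L}}$, the variable $K/(Lt)$ therefore concentrates at $k$. Undoing the bias, every neighbourhood of $k$ has probability at least

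$$\exp\{Lt[\psi(s_0)+s_0k-o(1)]\}=e^{-Lt[I(k)+o(1)]}.$$

The case $k=0$ follows because $I(k)\to I(0)=0$ as $k\downarrow0$. For $k<0$ we have $I(k)=\infty$. ∎

## 5. Location of the quenched transitions

By Theorem 1, the quenched first-order transitions occur at $s_c+\ln\mu$ with $\mu\in T$. We now come to our main result.

**Theorem 3.** *Let*

$$\mu_*=1-4c_4+7c_5-3c_6-c_7=0.33564\ldots$$

*The set $T$ is dense in $[\mu_*,1]$, whereas $T\cap(0,\mu']$ is finite for every $\mu'<\mu_*$. Its smallest element is $(1+\sqrt2-\sqrt5)/2=0.08907\ldots$.*

We first encode $T$ by words, and then treat successive ranges of $\mu$. The numerical comparisons use only the rounded values

| $m$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| $c_m$ | 0.5 | 0.707107 | 0.809017 | 0.866025 | 0.900969 | 0.923880 | 0.939693 | 0.951057 |

In particular $\delta_5\approx0.04490$, $\delta_6\approx0.02206$ and $J(3,4)\approx0.30614$. We set

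$$\theta_-=c_3+c_5-c_6\approx0.44299,\qquad \theta_+=2c_4-c_6=U(2,2,2)\approx0.54819,$$

$$\gamma=\theta_+-\theta_--2\delta_5\approx0.01539,\qquad u=U(2,2,3)\approx0.61515 .$$

Then $\mu_*=J(3,4)+\delta_5-\gamma$. We also use $U(3,2,4)>0.73$, $U(2,3,3)>0.75$ and $U(2,4,3)>0.82$.

### 5.1. Two preliminary facts

**Lemma 1.** *The ratio $\delta_n/\delta_{n+1}$ is irrational for $n\ge5$.*

*Proof.* Suppose $\delta_n=r\delta_{n+1}$ with $r>0$ rational, and let $q$ be the odd one of $n,n+1$. The coefficient of $c_q$ in $\delta_n-r\delta_{n+1}$ is $2+r$ or $-1-2r$, hence non-zero. The other three indices differ from $q$ by 1 or 2, and so are coprime to $q$. Thus $c_q$ lies in a cyclotomic field of order coprime to $q$.

It also lies in the cyclotomic field of order $q$. Cyclotomic fields of coprime orders intersect in $\mathbb Q$, whereas $\cos(\pi/q)$ is irrational for $q\ge4$ [15]. ∎

**Lemma 2.** *A number $\mu\in(0,1)$ belongs to $T$ if and only if there are a word $g_1\dots g_n$ of even length, with integer letters $g_j\ge2$, and real values $e_j$ such that*

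$$e_j+e_{j+1}=\mu+c_{g_j+g_{j+1}}\qquad(1\le j<n),\tag{8}$$

$$e_1=c_{g_1},\qquad e_n=c_{g_n},\tag{9}$$

$$c_{g_j}\le e_j\le U(g_{j-1},g_j,g_{j+1})\qquad(1<j<n).\tag{10}$$

*Proof.* Take two optimal chains with different numbers of points. Cutting at their common points, we may assume that they share only their ends.

No cell $(b,b')$ of one chain can lie strictly inside a cell $(a,a')$ of the other. Otherwise, exchanging the tails of the chains would replace these cells by $(a,b')$ and $(b,a')$. By strict concavity this increases the sum of the two values of $W_\mu$, a contradiction. This is the crossing argument of [13].

The interior points therefore alternate between the chains, and their number is odd. Write the union as $x_0<\dots<x_n$, with $n$ even and $g_j=x_j-x_{j-1}$. The two chains are

$$x_0,x_2,x_4,\dots,x_n\qquad\text{and}\qquad x_0,x_1,x_3,\dots,x_{n-1},x_n.\tag{11}$$

Let $V_j=V_\mu(\{x_0,\dots,x_j\})$ and $e_j=V_j-V_{j-1}+\mu$. For $i<j$ the quantity

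$$\sigma(i,j)=V_j-V_i-c_{x_j-x_i}+\mu$$

is non-negative, and it vanishes on the cells of optimal chains. Now (8) says $\sigma(j-1,j+1)=0$, and (9) says $\sigma(0,1)=\sigma(n-1,n)=0$. The inequalities (10) say $\sigma(j-1,j)\ge0$ and $\sigma(j-2,j+1)\ge0$.

Conversely, given (8)–(10), define $x_j$, $V_j$ and $\sigma$ from the same increments. For $i\le j-2$, concavity gives

$$\sigma(i,j+1)-\sigma(i,j)\ge\sigma(j-2,j+1)-\sigma(j-2,j)\ge0 .$$

Thus all $\sigma(i,j)$ are non-negative, and every chain has $W_\mu\le V_n-V_0$. Both chains (11) attain this bound, and their sizes differ. ∎

These conditions are invariant under reversal of the word.

### 5.2. The range $\mu<\mu_*$

Consider a word satisfying (8)–(10) with $\mu<\mu_*$. The non-negative excesses $e_j-c_{g_j}$ of two adjacent letters add up to $\mu-J(g_j,g_{j+1})$. Since $J(3,5)>0.38$ and $J(4,4)>0.49$, each adjacent pair either contains a 2 or is one of $33$, $34$, $43$.

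*The end letters are at most 7.* Suppose $g_1\ge8$. Then $g_2=2$ and $e_2=\mu+d$, where

$$0<d=c_{g_1+2}-c_{g_1}\le c_{10}-c_8 .$$

By (8), the value at even positions stays $\mu+d$ as long as the letters there are 2. Since $c_2=0$, the word cannot end on such a letter. Let $a\ge3$ be the first other letter at an even position, and let $b$ precede it.

The value at $b$ is $c_{b+2}-d$, so the upper bound in (10) gives $c_{a+b+2}-c_{a+b}\le d$. By concavity $a+b\ge g_1\ge8$, which forces $b=2$. The lower bound at $a$ now yields

$$\mu\ge c_4-d-(c_{a+2}-c_a)\ge c_4-(c_{10}-c_8)-(c_5-c_3)>0.37,$$

a contradiction. By reversal, $g_n\le7$ as well.

*An almost conserved quantity.* Put $z_j=e_j-c_{g_j+2}+c_4$. Then (8) becomes

$$z_j+z_{j+1}=\mu+c_4-\epsilon_j,$$

where $\epsilon_j$ equals $0$ for a pair containing a 2, $\delta_5$ for $33$, and $\delta_5+\delta_6$ for $34$ or $43$. Define $\theta_j=z_j$ for odd $j$, and $\theta_j=\mu+c_4-z_j$ for even $j$. In each adjacent pair,

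$$\theta_{\rm even}=\theta_{\rm odd}+\epsilon_j .\tag{12}$$

If $\mu<J(3,3)\approx0.134$, every pair contains a 2, so $\theta_j$ is constant. Hence

$$\mu=c_4-(c_{g_1+2}-c_{g_1})-(c_{g_n+2}-c_{g_n}).$$

This is negative if an end letter is 2. It exceeds $0.23$ if both are at least 3 and one is at least 4. The only remaining possibility is $\mu=1+c_4-2c_5=(1+\sqrt2-\sqrt5)/2$. It is realized by the word $3223$, whose two inner values are $c_3+c_4-c_5\in[0,u]$. This identifies the smallest element of $T$.

*Finiteness.* Let $\mu\le\mu'$, where $J(3,4)<\mu'<\mu_*$, and put $\kappa'=\mu'-J(3,4)$. By (12),

$$\theta_j\equiv\theta_1+r_j\delta_6\pmod{\delta_5}.$$

The integer $r_j$ starts at 0 and changes, by $\pm1$, only across pairs $34$ and $43$. In such a pair its smaller value is at the odd position.

The excess at that odd position lies in $[0,\kappa']$. So $\theta_{\rm odd}$ lies in $\theta_--\delta_5+[0,\kappa']$ if the letter is 3, and in $\theta_++[0,\kappa']$ if it is 4. A step between $r$ and $r+1$ therefore requires

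$$\theta_1+r\delta_6-\theta_-\in[0,\gamma+\kappa']\pmod{\delta_5}.\tag{13}$$

The inequality $\mu'<\mu_*$ says precisely that $\gamma+\kappa'<\delta_5$. By Lemma 1 and the density of orbits of an irrational rotation, (13) fails for some positive $r$ and for some negative $r$. Since $g_1\le7$, there are only finitely many possible $\theta_1$. Consequently $|r_n|$ is bounded in terms of $\mu'$ alone.

Finally, $\mu\equiv z_1+z_n-c_4+r_n\delta_6\pmod{\delta_5}$, and $z_1,z_n$ are fixed by the end letters. This leaves finitely many values of $\mu$ in $(0,\mu']$.

### 5.3. The range $\mu_*<\mu<\bar\mu$

Let $\bar\mu=J(3,4)+\delta_5\approx0.35104$ and $\kappa=\mu-J(3,4)$, so that $\delta_5-\gamma<\kappa<\delta_5$. The obstruction (13) has now disappeared. We construct words which carry out the whole rotation.

We use pieces which begin and end with a letter 2 at an odd position. They are joined by identifying these letters. If the first value is $\theta$, the others follow from (8).

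* **The piece $P=22332$** has values
$$\theta,\quad \mu+c_4-\theta,\quad \theta+c_5-c_4,\quad \mu+c_4+c_6-c_5-\theta,\quad \theta+\delta_5 .$$
Let $\theta_-\le\theta\le u-\delta_5$. The second value is positive and at most $\bar\mu+c_4-\theta_-=u$. The next two lie in $[0.52,0.68]$. So the inner letters satisfy (10).

* **The piece $Q=23342$**, with $\theta=\theta_-+\tau$ and $0\le\tau\le\kappa$, has values
$$\theta,\quad \mu+c_6-c_3-\tau,\quad c_3+\tau,\quad c_4+\kappa-\tau,\quad \theta+\delta_6 .$$
The values at the letters 3 lie in $[c_3,0.72]$, and that at 4 lies in $[c_4,0.76]$. Again (10) holds. Both end values lie in $[0.44,0.51]$.

* **The piece $R=2243322$** is $Q$ reversed, with a 2 added at each end. If $\theta=\theta_++\tau'$ and $0\le\tau'\le\kappa$, its five inner values are those of $Q$ for $\tau=\kappa-\tau'$, in reverse order. Its last value is $\theta+\delta_6$. The inner letters satisfy (10), since $0.51<U(2,2,2)$.

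Start with the word $332$, whose values are $c_3$, $\mu+c_6-c_3$ and $\theta_-$. The middle value lies in $[0.70,0.72]$ and satisfies (10). Given a current value $\theta\in\Omega=[\theta_-,\theta_-+\delta_5)$, continue as follows.

1. If $\theta\le\theta_-+\gamma$, append $Q$. This is allowed because $\gamma<\kappa$. The result lies in $\Omega$ because $\gamma+\delta_6<\delta_5$.
2. Otherwise append $P$ twice, reaching $\theta_++\tau'$ with $0<\tau'<\delta_5-\gamma<\kappa$. Append $R$, reaching a value below $\theta_-+3\delta_5+\delta_6<0.60$. Then append reversed copies of $P$ until the value is back in $\Omega$.

The junctions also satisfy (10). A junction value in $\Omega$ is below $U(2,2,2)$. Every other junction has a neighbour 3 and a value at most $u$.

Each round adds $\delta_6$ modulo $\delta_5$. By Lemma 1 the values reached are dense in $\Omega$. Appending further copies of $P$, we reach a dense subset of $[\theta_-,u]$. Neither these words nor their junction values depend on $\mu$.

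We close the word by joining $2233$. Condition (9) holds exactly when

$$\mu=\theta+\theta_--c_4,$$

and the last four values are then $\theta,\ \theta_-,\ \mu+c_6-c_3,\ c_3$. The range $\mu_*<\mu<\bar\mu$ corresponds to $\theta_-+3\delta_5+\delta_6<\theta<u$. Such a $\theta$ is reached through a final copy of $P$, so (10) holds at the last junction, and it holds at the next two letters as before. Hence $T$ is dense in $(\mu_*,\bar\mu)$.

### 5.4. The range $\bar\mu<\mu<1$

We now join pieces at letters 3 in even positions, and write the value there as $\mu+d$. Put

$$D_k=c_{k+3}-c_k,\qquad\text{so that}\qquad D_k-D_{k+1}=\delta_{k+1}+\delta_{k+2}+\delta_{k+3}.$$

For $k\ge3$, the piece $N_k=(3,\,k-1,\,2,\,k,\,3)$ has values

$$\mu+d',\quad c_{k+2}-d',\quad \mu+d'-\Delta_{k+2},\quad c_{k+3}-d,\quad \mu+d,\qquad d'=d+\delta_{k+2}.$$

At its two odd positions, (10) reads $D_{k+1}\le d'\le D_{k-1}$ and $D_{k+2}\le d\le D_k$. Both conditions hold if

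$$D_{k+1}-\delta_{k+2}\le d\le D_k.\tag{14}$$

Under (14), $N_k$ leads from $d+\delta_{k+2}$ to $d$, and its reverse leads back. The central value is positive, since $d'\ge D_{k+1}>\Delta_{k+2}$. The remaining conditions at even positions will be checked once $\mu$ is chosen.

Fix $b\ge3$ and start with the word $(b+1,3)$, for which $d=D_{b+1}$. On the interval

$$\Omega_b=[D_{b+1}-\delta_{b+2},\ D_{b+1}+\delta_{b+3})$$

append $N_b$ if the current value of $d$ is at least $D_{b+1}$, and the reverse of $N_{b+1}$ otherwise. Both moves satisfy (14). Together they rotate $\Omega_b$ by $\delta_{b+3}$, so by Lemma 1 the orbit is dense in $\Omega_b$. Reversed copies of $N_b$ extend the density upwards to $D_b$.

It also extends downwards to 0. Take $d>0$ below $\Omega_b$, and repeatedly add $\delta_{k+2}$ when the current value lies in $[D_{k+1},D_k)$. After finitely many steps, all with $k\ge b+1$, we arrive in $[D_{b+1},D_{b+1}+\delta_{b+3})$. The same steps apply to all starting values slightly larger than $d$. One of these is carried onto the orbit, and the pieces $N_k$ lead back down to it.

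We have thus reached a dense subset of $(0,D_b]$, using only pieces with $k\ge b$. A final value below $\Omega_b$ is smaller than all earlier ones.

*The case $\bar\mu<\mu<1/2$.* Take $b=3$ and end the word at the last 3. Then (9) gives $\mu=1/2-d$, and our range corresponds to $0<d<D_4-\delta_5$. These values lie below $\Omega_3$, so every earlier 3 at an even position has value at least $\mu+d=c_3$.

All values at even positions are below $1/2+D_4+\delta_6<0.7160$. This proves the upper bound in (10) at each inner 3 in an even position, whose left neighbour is at least 3. It also proves it at the central 2 of $N_k$ for $k\ge4$. The central value of $N_3$ is below $0.7160-\Delta_5<0.6141<u$. Thus $T$ is dense in $(\bar\mu,1/2)$.

*The case $1/2<\mu<1$.* Take $4\le a\le b$ and append the letters $b,a$. Condition (10) at $b$ and condition (9) at $a$ become

$$D_{a+b}\le d\le D_b,\qquad \mu=J(a,b)+D_b-d .$$

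The resulting $\mu$ are dense in $[J(a,b),J(a,b+3)]$. We keep those with $1/2<\mu\le J(a,b+1)$. The lower bounds at even positions then hold.

Every inner letter $x\in\{2,3\}$ at an even position has one neighbour $y\ge b$ and another $y'\ge b-1$. Indeed, a reversed $N_b$ is never followed by $N_b$ in our construction. The lower bound at $y$ shows that the value at $x$ is at most $\mu+c_{x+y}-c_y$. This is at most $U(y,x,y')$ because

$$\mu\le J(a,b+1)\le J(y,x+y').$$

Letting $b$ range over $b\ge a$, we find that $T$ is dense in $[J(a,a),c_a)\cap(1/2,1)$.

These intervals cover $(1/2,1)$ provided that $J(a,a)\le c_{a-1}$, that is, $\Delta_a\le c_{2a}-c_a$. For $a=4$ we have $J(4,4)<0.491<c_3$. For $a\ge5$, using $\sin x\le x$ and, on $[0,1/2]$, $\sin x\ge0.9x$,

$$\Delta_a\le\frac{\pi^2(2a-1)}{2a^2(a-1)^2}\le\frac{9\pi^2}{32a^2}<0.81\,\frac{3\pi^2}{8a^2}\le2\sin\frac{3\pi}{4a}\,\sin\frac{\pi}{4a}=c_{2a}-c_a .$$

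This completes the proof of Theorem 3. ∎

## 6. Concluding remarks

We have determined the extensive activity fluctuations of the asymmetric death-branching process. The repulsion between shock fronts described in [10] reduces, at this scale, to the convex potential $-ve^{-s}\cos(\pi/m)$ between neighbouring obstacles. If the obstacles can be placed freely they crystallize, and the transitions form one sequence which accumulates only at $s_c$.

If the obstacles must be selected from a typical configuration, two interlaced selections can compete over arbitrarily long distances. The difference of their free energies follows an irrational rotation. For $\mu<\mu_*$ the rotation is interrupted by a forbidden arc, and at $\mu_*$ this arc closes. As a result the quenched free energy is analytic on no subinterval of $[s_c+\ln\mu_*,s_c]$. The length of this interval, about $1.0917$, is independent of all rates and of the initial density.

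Our results concern the terms of order $Lt$. They do not resolve the boundary-induced transitions of [9], which occur at order $t$. The steady state is also excluded as an initial distribution: it contains no obstacles, and (1) gives $\psi=0$ for it. It would be interesting to know over what observation times the dense hierarchy remains visible when obstacles are allowed to move slowly.
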